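# A short proof of the variance bounds for Diophantine Gaussian excursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lachièze-Rey determined how the excursion volume of a Gaussian field with finitely many incommensurate frequencies fluctuates, in terms of the Diophantine properties of the frequencies. His proof rests on recurrence estimates for an irrational random walk. We give a short proof with no random walk estimates. The covariance of the excursion set comes from a single function on a torus, independent of the frequencies, whose only singularities are two cone points. Comparison with $e^{-|x|}$ gives its Fourier coefficients. All upper bounds then follow from one dyadic sum, and each lower bound from one or two terms of a positive series.

## 1. Statement and context

Fix $d,m\ge1$, a basis $e_1,\dots,e_d$ of $\mathbb R^d$, and $\omega\in\mathbb R^m$. Put
$$\omega_0=1,\qquad M=d(m+1),\qquad \tau^*=\frac{M+1}{d+1}.$$
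List the vectors $\omega_ie_k$, for $0\le i\le m$ and $1\le k\le d$, as $v_1,\dots,v_M$. Let $X$ be the continuous centred stationary Gaussian field on $\mathbb R^d$ with covariance $C(t)=\frac1M\sum_j\cos(v_j\cdot t)$, and let
$$V(T)=\operatorname{Var}\,\operatorname{Vol}\{t:\ |t|\le T,\ X(t)>0\}.$$

Let $\psi:\mathbb N^*\to(0,1]$ have the form $\psi(q)=q^{-\tau}L(q)$, where $\tau>0$ and $L(q+1)/L(q)=1+o(1/q)$. Write $\psi(x)=\psi(\lfloor x\rfloor)$ for real $x\ge1$, and set
$$R(T)=\psi^{-1}(1/T):=\min\{q\in\mathbb N^*:\psi(q)\le 1/T\}.$$

Call an integer vector *odd* or *even* according to the sum of its coordinates. For $p\in\mathbb Z$ and $q\in\mathbb Z^m\setminus\{0\}$, consider two conditions on $\omega$.

- **(BA)** $|p+q\cdot\omega|\ge2\psi(|q|)$ for all $p$ and all but finitely many $q$.
- **(WA)** For some $A$, there are infinitely many odd $(p,q)$ with $|p+q\cdot\omega|<A\psi(|q|)$.

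**Theorem 1.**

**(i)** If (BA) holds, then for all large $T$,
$$V(T)\le\begin{cases}
c_+T^{2d}R(T)^{-M-1}=o(T^{2d})&\text{(a) if }\tau>\tau^*,\\
c_+T^{d-1}\ln T&\text{(b) if }\psi(q)=q^{-\tau^*},\\
c_+T^{d-1}&\text{(c) if }\psi(q)\ge q^{-\tau^*}(\ln q)^{1/d}\text{ for large }q.
\end{cases}$$

**(ii)** If (WA) holds, then $V(T)\ge c_-T^{2d}R(T)^{-M-1}$ along a sequence $T\to\infty$.

**(iii)** For every $\omega$, we have $V(T)\ge c_-T^{d-1}$ along an infinite arithmetic progression, and for all large $T$ if $d$ is even. In every dimension, $V(T)\ge T^{d-1}/(\ln T)^{1+1/d}$ outside a set of density zero.

**(iv)** If $m=1$ and $\tau>1$, then uncountably many $\omega$ satisfy both (BA) and (WA).

All constants are positive and finite. Those in (a), (b) and (iii) depend only on $d,m,\tau$ and the basis. Those in (c) and (ii) may also depend on $\psi$ and $\omega$.

### Relation to the original statement

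Theorem 1 is the culminating result of Lachièze-Rey [L, Theorem 4.1], with a stronger lower bound in case (c). That result consists of (i), (iv), and three lower bounds: (ii) in case (a), $c_-T^{d-1}$ along a sequence in case (b), and $c_-T^{d-1}/(\ln T)^{1+1/d}$ in case (c).

Three points in its wording need correction. Section 4 gives a counterexample to each literal reading.

1. The introduction of [L] asks that $q$ be odd in (WA). The proof there (Proposition 5.3) takes $(p,q)$ odd, as we do.
2. The lower bound in case (c) is printed without "along a sequence", although the argument in [L] gives it only along a sequence. As a claim about all large $T$, it is true for even $d$ by (iii), and false for $d\equiv1\pmod 4$. For $d\equiv3\pmod4$, we do not decide whether the exceptional set in (iii) can be removed.
3. The dependence of two of the constants on $\omega$ is not listed in [L], but it is unavoidable.

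### Previous work and what is new

The only earlier proof I know is that of [L]. It expands the variance in the return probabilities of a random walk. Stirling's formula, binomial estimates and conditioning give two-sided Gaussian bounds for the lattice walk. These are summed over Diophantine sets, over patterns of vanishing coordinates, and over time. The lower bounds pass through simultaneous approximation, and (iv) uses a theorem of Jarník followed by a parity correction.

The new step here is Lemma 2, which finds the weight of each spectral atom directly, before any arithmetic enters. It replaces the whole random walk analysis. The intermediate Theorems 2.1 and 3.1 of [L] are bypassed, and no result of [L] is used. A direct construction with even partial quotients proves (iv).

The arcsine formula and the observation that (BA) forces separation are already used in [L]. Björklund and Hartnick [BH] combine Fourier decay with Diophantine separation for cut-and-project sets. Subtracting a model singularity is a classical device, used for lattice Green functions in [S2]. An estimate like Lemma 2 is known for the fractional lattice Laplacian, proved in [S1, §2.1] by random walk bounds. A surface-order lower bound along some sequence is a general phenomenon, due to Beck and extended in [BB].

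### Standard facts used

The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide constants depending only on $d$, $m$ and the basis. Besides elementary continued fractions, the proof uses three textbook formulas.

For jointly Gaussian standard variables $Y,Z$ with correlation $\rho$, Sheppard's formula states that
$$\operatorname{Cov}(\mathbf 1_{Y>0},\mathbf 1_{Z>0})=\tfrac1{2\pi}\arcsin\rho.\tag{1}$$

The Poisson kernel formula [SW, Ch. I] states that, for some $\kappa_M>0$,
$$(2\pi)^{-M}\int_{\mathbb R^M}e^{-|x|}e^{-i\xi\cdot x}\,dx=\kappa_M(1+|\xi|^2)^{-(M+1)/2}.\tag{2}$$

Finally, let $W(x)=\big|\int_{|t|\le1}e^{ix\cdot t}dt\big|^2$ on $\mathbb R^d$, and let $\beta=(d-1)\pi/4$. By [SW, Ch. IV], for some $c_d>0$,
$$W(x)=c_d|x|^{-d-1}\big(\sin^2(|x|-\beta)+O(1/|x|)\big).\tag{3}$$
As $W$ is bounded, $W(x)\lesssim\min(1,|x|^{-d-1})$. Also $W(x)\gtrsim1$ for $|x|\le1$, because then $\cos(x\cdot t)\ge\cos1$ on the unit ball.

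## 2. Two lemmas and a formula for the variance

On the torus $\mathbb T^M=(\mathbb R/2\pi\mathbb Z)^M$, put
$$\phi(\theta)=\frac1M\sum_{j=1}^M\cos\theta_j,\qquad f=\arcsin\phi.$$
Write $\hat f(n)=(2\pi)^{-M}\int f(\theta)e^{-in\cdot\theta}d\theta$ and $\sigma_n=\hat f(n)/(2\pi)$. These numbers do not depend on $\omega$.

**Lemma 2.** If $n\in\mathbb Z^M$ is even, then $\sigma_n=0$. If $n$ is odd, then $\sigma_n\asymp|n|^{-M-1}$.

*Proof.* We have $f=\sum_{\ell\text{ odd}}\alpha_\ell\phi^\ell$, where the Taylor coefficients $\alpha_\ell$ of arcsine are positive and summable. The $n$th Fourier coefficient of $\phi^\ell$ is nonnegative. It vanishes unless $n$ has the parity of $\ell$, and it is positive for $\ell=\sum_j|n_j|$. Thus $\sigma_n=0$ for even $n$, and $\sigma_n>0$ for odd $n$. It remains to treat large odd $n$.

Let $\boldsymbol\pi=(\pi,\dots,\pi)$, and define
$$P(\theta)=\sum_{z\in\mathbb Z^M}e^{-|\theta+2\pi z|},\qquad g(\theta)=\sqrt M\,f(\theta)-P(\theta)+P(\theta+\boldsymbol\pi).$$
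The function $g$ is continuous, is smooth away from $0$ and $\boldsymbol\pi$, and satisfies $g(\theta+\boldsymbol\pi)=-g(\theta)$.

We show that the cone singularities cancel in $g$. Near $0$, write $\theta=ru$ with $r\ge0$ and $|u|=1$. Then
$$f=\frac\pi2-2\arcsin\big(r\,s(r,u)\big),\qquad s(r,u)=\Big(\frac1M\sum_j\frac{\sin^2(ru_j/2)}{r^2}\Big)^{1/2}.$$
Here $s$ is smooth in $(r,u)$ up to $r=0$, where it equals $1/(2\sqrt M)$. Also, $P(\theta)-P(\theta+\boldsymbol\pi)$ is $e^{-r}$ plus a smooth even function of $\theta$. So both $\sqrt M f$ and $P(\theta)-P(\theta+\boldsymbol\pi)$ are smooth in $(r,u)$, with radial derivative $-1$ at $r=0$. By Taylor's formula,
$$g(ru)=g(0)+r^2h(r,u)\qquad\text{with $h$ smooth up to } r=0.$$
A Cartesian derivative $\partial_j$ turns $r^k$ times a smooth function of $(r,u)$ into $r^{k-1}$ times another such function. Hence $\partial_j^{M+1}g=O(r^{1-M})$ near $0$, and likewise near $\boldsymbol\pi$. In particular, $\partial_j^{M+1}g\in L^1(\mathbb T^M)$.

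Since $M\ge2$, almost every circle in the $j$th coordinate direction misses $0$ and $\boldsymbol\pi$. Integrate by parts $M+1$ times on these circles. Fubini's theorem and the Riemann–Lebesgue lemma give
$$(in_j)^{M+1}\hat g(n)=\widehat{\partial_j^{M+1}g}(n)\to0\qquad(|n|\to\infty).$$
This holds for every $j$, so $\hat g(n)=o(|n|^{-M-1})$. Unfolding the sum defining $P$ shows that $\hat P(n)$ is given by (2) with $\xi=n$. Therefore, for odd $n$,
$$2\pi\sqrt M\,\sigma_n=2\hat P(n)+\hat g(n)=(2\kappa_M+o(1))\,|n|^{-M-1}.\qquad\square$$

**Lemma 3.** Suppose that $0\in\Lambda\subset\mathbb R^D$, and that distinct points of $\Lambda$ are at distance at least $Q>0$. Then $\sum_{x\in\Lambda\setminus\{0\}}|x|^{-D-1}\le C_DQ^{-D-1}$.

*Proof.* The open balls $B(x,Q/2)$, for $x\in\Lambda\setminus\{0\}$, are disjoint and lie in $\{|y|\ge Q/2\}$. On each of them $|y|\le2|x|$. So the sum is at most a constant times $Q^{-D}\int_{|y|\ge Q/2}|y|^{-D-1}dy$. $\square$

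For $n\in\mathbb Z^M$, put $\lambda(n)=\sum_jn_jv_j$. By (1) and the absolute convergence of the Fourier series of $f$,
$$\operatorname{Cov}(\mathbf 1_{X(t)>0},\mathbf 1_{X(t')>0})=\frac1{2\pi}f\big((v_j\cdot(t-t'))_j\big)=\sum_n\sigma_ne^{i\lambda(n)\cdot(t-t')}.$$
Integrating over $|t|,|t'|\le T$ gives a series with nonnegative terms:
$$V(T)=T^{2d}\sum_{n\text{ odd}}\sigma_n\,W(T\lambda(n)).\tag{4}$$

## 3. Proof of Theorem 1

The assumption on $\psi$ says that $\ln\psi(q+1)-\ln\psi(q)=-(\tau+o(1))/q$. So $\psi$ is eventually strictly decreasing on the integers. Summing shows that $\psi\to0$ and that
$$\psi(sx)/\psi(x)\to s^{-\tau}\qquad(x\to\infty,\ s>0\text{ fixed}).\tag{5}$$
Moreover $R(T)\to\infty$, and $R(1/\psi(k))=k$ for all large integers $k$.

We view $n\in\mathbb Z^M$ as $d$ blocks $(p,q)\in\mathbb Z\times\mathbb Z^m$. The coordinates of $\lambda(n)$ in the basis $(e_k)$ are the corresponding numbers $p+q\cdot\omega$. Let $\|\cdot\|$ be the maximum norm in this basis.

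### (i) Upper bounds

First, (BA) implies that for all large $Q$,
$$0<|n|\le Q\quad\Longrightarrow\quad\|\lambda(n)\|\ge2\psi(Q).\tag{6}$$
To see this, fix $r$ beyond which (BA) applies and $\psi$ is nonincreasing, and take a nonzero block $(p,q)$ of $n$. If $|q|>r$, then $|p+q\cdot\omega|\ge2\psi(|q|)\ge2\psi(Q)$. If $|q|\le r$, then $p+q\cdot\omega\ne0$, since otherwise the multiples of $(p,q)$ would violate (BA). Only finitely many of these latter values lie in $[-1,1]$. They are therefore bounded away from $0$, while $\psi(Q)\to0$. This proves (6).

Fix $j_0\ge1$ such that (6) holds and $\psi$ is nonincreasing from $2^{j_0}$ on. For $j\ge j_0$, consider the nested sets
$$\Lambda_j=\{n\in\mathbb Z^M:\|\lambda(n)\|<\psi(2^j)\}.$$
Each contains $0$. By (6) applied to differences, the points of $\Lambda_j$ are more than $2^j$ apart. Lemmas 2 and 3 give
$$\sum_{n\in\Lambda_j}\sigma_n\lesssim2^{-j(M+1)}.\tag{7}$$

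For large $T$, define $J>j_0$ by $2^{J-1}<R(T)\le2^J$. Then $\psi(2^J)\le1/T<\psi(2^{J-1})$. By (4),
$$V(T)\lesssim T^{d-1}\sum_{n\text{ odd}}\sigma_n\min\big(T,\|\lambda(n)\|^{-1}\big)^{d+1}.$$
The minimum is at most $1/\psi(2^{j_0})$ outside $\Lambda_{j_0}$, at most $1/\psi(2^j)$ on $\Lambda_{j-1}\setminus\Lambda_j$, and at most $T\le1/\psi(2^J)$ on $\Lambda_J$. So (7) yields
$$V(T)\lesssim T^{d-1}\Big[\psi(2^{j_0})^{-d-1}+\sum_{j=j_0+1}^Jb_j\Big],\tag{8}$$
where
$$b_j=2^{-j(M+1)}\psi(2^j)^{-d-1}=\big(2^{j\tau^*}\psi(2^j)\big)^{-d-1}.$$
The three cases correspond to $b_j$ growing geometrically, being constant, and being summable.

**(a)** By (5), $b_{j+1}/b_j\to\gamma:=2^{(d+1)(\tau-\tau^*)}>1$. The bracket in (8) is therefore asymptotic to $\frac{\gamma^2}{\gamma-1}b_{J-1}$. By the choice of $J$, we have $b_{J-1}\le(R(T)/2)^{-M-1}T^{d+1}$. This gives the bound, which is $o(T^{2d})$ because $R(T)\to\infty$.

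**(b)** Here $b_j=1$, so the bracket is asymptotic to $J\sim(\log_2T)/\tau^*$.

**(c)** Here $b_j\le(j\ln2)^{-1-1/d}$ for large $j$, so the bracket is bounded.

### (ii) The Diophantine lower bound

Take the pairs $(p,q)$ given by (WA). They satisfy $|p|\le|\omega||q|+A$, so $|q|\to\infty$ along them. Let $n$ have first block $(p,q)$ and all other blocks zero. Then $n$ is odd and $|n|=O(|q|)$.

Fix $\delta>0$ with $A|e_1|\delta^\tau<1$, and put $T=1/\psi(\delta|q|)$. For large $|q|$ we have $R(T)=\lfloor\delta|q|\rfloor$, so $|n|=O(R(T))$. By (5), also
$$T|\lambda(n)|\le A|e_1|\,\frac{\psi(|q|)}{\psi(\delta|q|)}\le1.$$
Keeping only the term $n$ in (4) gives
$$V(T)\gtrsim T^{2d}|n|^{-M-1},$$
which proves (ii).

### (iii) The surface-order lower bound

Keep the two terms of (4) with first block $(1,0)$ or $(3,0)$ and all other blocks zero. Their frequencies are $e_1$ and $3e_1$. With $x=|e_1|T$, formula (3) gives
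$$T^{1-d}V(T)\gtrsim\sin^2(x-\beta)+\sin^2(3x-\beta)-O(1/T).$$
For each $\varepsilon\in(0,1]$, it follows that $V(T)\gtrsim\varepsilon T^{d-1}$ for all large $T$ with $\sin^2(x-\beta)\ge\varepsilon$. Taking $\varepsilon=1$ gives the progression. The density of these sets tends to $1$ as $\varepsilon\to0$, which gives the logarithmic bound outside a set of density zero.

A common zero of the two sines would force $2\beta=(3x-\beta)-3(x-\beta)\in\pi\mathbb Z$, which means that $d$ is odd. So for even $d$, the sum of their squares is positive, continuous and periodic. It therefore has a positive minimum.

### (iv) Existence

We recall the standard facts about $\omega=[0;a_1,a_2,\dots]$ from [K]. Its convergents are given by
$$(p_{-1},q_{-1})=(1,0),\quad(p_0,q_0)=(0,1),\quad(p_{k+1},q_{k+1})=a_{k+1}(p_k,q_k)+(p_{k-1},q_{k-1}).$$
For $k\ge1$, the errors $\delta_k=|q_k\omega-p_k|$ satisfy
$$\frac1{(a_{k+1}+2)q_k}<\delta_k<\frac1{a_{k+1}q_k},\qquad|p+q\omega|\ge\delta_k\ \text{ whenever }0<|q|<q_{k+1}.\tag{9}$$

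Choose $a_{k+1}$ recursively to be either of the two smallest even integers exceeding $1/(3q_k\psi(q_k))$. Different choices give different $\omega$, so we obtain uncountably many numbers. Since $\tau>1$, we have $q\psi(q)\to0$. Hence $a_k\to\infty$, and (9) gives $\delta_k\sim3\psi(q_k)$.

As all $a_k$ are even, the recursion shows that every $p_k+q_k$ is odd. So the pairs $(-p_k,q_k)$ give (WA). For large $k$ and $q_k\le|q|<q_{k+1}$,
$$|p+q\omega|\ge\delta_k\ge2\psi(q_k)\ge2\psi(|q|),$$
which is (BA). This completes the proof of Theorem 1. $\blacksquare$

## 4. Why the three corrections are necessary

This section is not needed for the proof. Throughout it, $m=1$ and the basis is the standard one.

**1. Requiring only $q$ to be odd is not enough.** Let $d=1$ and $\psi(q)=q^{-2}$, which falls under case (a). Define $\omega$ by $a_{k+1}=2\lfloor q_k/8\rfloor+1$ if $p_k$ and $q_k$ are both odd, and $a_{k+1}=1$ otherwise.

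All $a_k$ are odd, so the first alternative occurs for every third $k$. For these $k$, (9) gives $\delta_k\sim4\psi(q_k)$. For the others, $\delta_k>1/(3q_k)$. Thus (BA) holds, and so does the version of (WA) with $q$ odd.

Suppose that $|p+q\omega|<1/(3|q|)$. By Legendre's criterion [K], $(p,q)$ is an integer multiple of some $(-p_k,q_k)$. Then $\delta_k<1/(3q_k)$, so $p_k$ and $q_k$ are both odd, and $(p,q)$ is even. Hence odd pairs with $q\neq 0$ satisfy $|p+q\omega|\ge1/(3|q|)$.

For each $q$, at most one $p$ has $|p+q\omega|<1/2$. So (4) gives
$$V(T)\lesssim1+\sum_{q\ge1}q^{-3}\min(T^2,q^2)\lesssim\ln T.$$
The lower bound (ii) would be of order $T^{1/2}$.

**2. The logarithmic lower bound can fail along a sequence when $d\equiv1\pmod4$.** Let $\omega=\sqrt2$, and let $\psi(q)=1/(8q)$ for large $q$. This falls under case (c). The inequality $|p+q\sqrt2|\ge1/(4|q|)$ gives (BA), and the solutions of $p^2-2q^2=1$ give (WA).

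For $Q\ge1$, the points $\lambda(n)$ with $|n|\le2Q$ are at mutual distance $\gtrsim1/Q$. Put $w_n=\sigma_n|\lambda(n)|^{-d-1}$ for $n\ne0$. Lemma 2, and Lemma 3 applied in $\mathbb R^d$, give
$$\sum_{Q\le|n|<2Q}w_n\lesssim Q^{-2d-1}Q^{d+1}=Q^{-d}.\tag{10}$$

If $d=1$, then $V(T)=4\sum w_n\sin^2(T\lambda(n))$. Take $T=\pi k$, where $k$ is one of the infinitely many positive integers with $\operatorname{dist}(k\sqrt2,\mathbb Z)\le1/k$. Then $|\sin(T\lambda(n))|\le\pi|n|/k$, so
$$V(T)\lesssim\sum_{j\ge0}2^{-j}\min(1,4^j/k^2)\lesssim1/T=o\big((\ln T)^{-2}\big).$$

For $d=5,9,\dots$, we adapt an argument of Parnovski and Sobolev [PS] for lattice points. We have $1/|\lambda(n)|\lesssim|n|$, and $\sum w_n|n|<\infty$ by (10). So (3) and (4) give
$$T^{1-d}V(T)\lesssim\sum w_n\sin^2(T|\lambda(n)|)+1/T.$$
Let $Q$ be a large integer. For $|n|\le Q$, we have $|\lambda(n)|^2=a+b\sqrt2$ with integers $a,b=O(Q^2)$. So $|\lambda(n)|$ takes $N=O(Q^4)$ values on this range.

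Apply Dirichlet's simultaneous approximation theorem to the $N$ numbers $Q^d|\lambda(n)|/\pi$. It gives $T\in[Q^d,Q^{d(N+1)}]$ with $|\sin(T|\lambda(n)|)|\le\pi Q^{-d}$ for all $|n|\le Q$. By (10), $T^{1-d}V(T)\lesssim Q^{-d}$, whereas
$$(\ln T)^{1+1/d}\lesssim(Q^4\ln Q)^{6/5}=o(Q^d).$$

**3. The constants in (ii) and (c) must depend on $\omega$.** Let $d=1$, and let $K$ be a large integer.

For (ii), take $\psi(q)=q^{-2}$, and construct $\omega$ as in (iv) for the function $\min(1,K\psi)$. This $\omega$ also satisfies (BA) and (WA) for $\psi$. But (a), applied to $\min(1,K\psi)$, gives $\limsup V(T)/T^{1/2}\lesssim K^{-3/2}$.

For (c), take $\psi(q)=1/(8q)$ for large $q$, and $\omega=[0;2K,2,2,\dots]$. By (9), it satisfies (BA) and (WA). The term $n=(0,1)$ of (4) gives $\limsup V(T)\gtrsim\omega^{-2}\ge K^2$.
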